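\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gB}{g_{\mathrm{Bolt}}}
\newcommand{\DL}{\Delta^{L}}
\newcommand{\fa}{\mathbf{a}}

\title{A power series for an ancient Ricci flow out of Taub-Bolt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hughes's theorem that a non-trivial ancient Ricci flow emerges from the Taub-Bolt metric. In the de Turck gauge the flow is obtained as a convergent power series in $e^{\lambda t}$, where $\lambda$ is the top eigenvalue of the Lichnerowicz Laplacian.
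\end{abstract}

\maketitle

\section{Introduction}

A solution of the Ricci flow
\[
\partial_t g(t)=-2\Ric(g(t))
\]
is ancient if it is defined for all sufficiently negative times. Ricci flat metrics do not move under the flow, and a strong way for one of them to be unstable is to be the limit, as $t\to-\infty$, of an ancient solution which does move. We study this for Page's Taub-Bolt metric $\gB$ on $M=\mathbb{CP}^2\setminus\{\mathrm{pt}\}$ \cite{Page}. Our purpose is to give a simpler proof of the following theorem of Hughes \cite{Hughes}.

\begin{theorem}\label{main}
The Taub-Bolt metric is the backward limit of a non-trivial ancient Ricci flow. That is, there are a smooth Ricci flow $\hat g(t)$, $t\in(-\infty,T]$, of complete metrics on $M$ with uniformly bounded curvature, and diffeomorphisms $\psi_t$ of $M$, such that:
\begin{enumerate}
\item[(i)] for every $\ell\geq0$, $\|\psi_t^*\hat g(t)-\gB\|_{C^\ell(M,\gB)}\to0$ exponentially as $t\to-\infty$;
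\item[(ii)] no $\hat g(t)$ is Ricci flat, so none is obtained from $\gB$ by a diffeomorphism and a rescaling.
\end{enumerate}
\end{theorem}

The direction in which the flow leaves $\gB$ is determined by a linear operator.

\begin{definition}
The Lichnerowicz Laplacian of a Ricci flat metric acts on symmetric $2$-tensors by
\[
\DL u=\Delta u+2\mathring Ru,\qquad (\mathring Ru)_{ij}=R_{iajb}u_{ab}.
\]
Here $\Delta=-\nabla^*\nabla$, the frame is orthonormal, and the sign of the curvature is such that the components $R_{1212},R_{1313},\dots$ are sectional curvatures. The metric is linearly unstable if some $u\in H^1$ satisfies
\[
\fa(u):=\int_M|\nabla u|^2-2\langle\mathring Ru,u\rangle<0 .
\]
\end{definition}

On a closed manifold, Haslhofer \cite{Has} showed that linear instability produces an ancient solution; see also Haslhofer and M\"uller \cite{HM}, and Deruelle and Ozuch \cite{DO} for ALE metrics. The linear instability of $\gB$ was observed numerically in \cite{Young,HSW} and proved by Biquard and Ozuch \cite{BO}. Ozuch \cite{Oz} has since treated all ALF metrics with a bounded Killing field, and Kim and Ozuch \cite{KO} proved that $\gB$ is dynamically unstable. We need the following form of linear instability. It is essentially contained in \cite{Hughes}, and we prove it afresh.

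\begin{theorem}\label{eigen}
On $(M,\gB)$ there are $\lambda>0$ and a non-zero, traceless, divergence-free symmetric $2$-tensor $h$, lying in $H^m$ for all $m$, such that $\DL h=\lambda h$ and
\begin{equation}\label{top}
\fa(u)\geq-\lambda\|u\|_{L^2}^2\qquad\text{for all symmetric $2$-tensors }u\in H^1.
\end{equation}
\end{theorem}

The proof of Theorem \ref{main} in \cite{Hughes} follows Takahashi's work on the Euclidean Schwarzschild metric \cite{Tak}. It starts flows at $\gB+\epsilon h$, propagates estimates on seven space and time derivatives through a succession of short time intervals, and extracts a limit as $\epsilon\to0$. Angenent and Knopf \cite{AK} construct ancient solutions in another way, using analytic semigroups on H\"older spaces and an invariant manifold theorem. Their main theorem assumes that the injectivity radius tends to infinity along the end, which fails for $\gB$.

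We instead write the solution of the Ricci-de Turck flow down as
\begin{equation}\label{series}
g(t)=\gB+e^{\lambda t}h+e^{2\lambda t}h_2+e^{3\lambda t}h_3+\cdots .
\end{equation}
Each $h_k$ is found from the earlier ones by inverting $k\lambda-\DL$. By \eqref{top} this is possible for every $k\geq2$, and the inverse gains two derivatives with a constant independent of $k$. The nonlinear terms lose only two derivatives, so the series converges by a one-line induction. No initial value problem is solved, no limit of flows is taken, and no decay rate for $h$ is needed. The linear part also becomes shorter. We minimise $\fa$ without gauge constraints, so the test tensor need not be divergence-free, and we choose one whose energy is the integral of five powers of the radial variable.

Expansions such as \eqref{series} go back to Poincar\'e and Lyapunov, and the convergence proof is Cauchy's method of majorants; see Cabr\'e, Fontich and de la Llave \cite{CFL} for a modern account. Finite expansions of this type serve as approximate solutions in the work of Duyckaerts and Merle \cite{DM} on the Schr\"odinger equation. The tensor $\kappa$ in our test tensor, and the use of the direct method to find $h$, are taken from \cite{Hughes,Tak}.

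Section \ref{TB} records the geometry of $\gB$. Theorem \ref{eigen} is proved in Section \ref{linear}, and Theorem \ref{main} in Section \ref{construct}.

\section{Taub-Bolt}\label{TB}

From now on $g_0=\gB$, and norms, traces and covariant derivatives are those of $g_0$. The Taub-Bolt metrics are all homothetic, so it is enough to treat one of them.

Let $\sigma_1,\sigma_2,\sigma_3$ be a left-invariant orthonormal coframe on the unit sphere $S^3$, with $d\sigma_1=2\sigma_2\wedge\sigma_3$ and cyclically. For $r\geq0$ put
\[
x=r+1,\qquad y=r+3,\qquad V=\frac{r(r+\frac32)}{xy}=1-\frac1{4x}-\frac9{4y}.
\]
The manifold $M$ is the total space of the Hopf line bundle $\pi:M\to S^2$, and $r$ is a smooth proper function on $M$ which vanishes on the zero section. Page \cite{Page} showed that
\[
g_0=V^{-1}dr^2+4xy(\sigma_1^2+\sigma_2^2)+16V\sigma_3^2
\]
extends over the zero section to a smooth, complete, Ricci flat metric. Here $4(\sigma_1^2+\sigma_2^2)=\pi^*g_{S^2}$, and the volume form is $16xy\,dr\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$.

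On $\{r>0\}$ we use the orthonormal coframe
\[
e^0=V^{-1/2}dr,\qquad e^1=2\sqrt{xy}\,\sigma_1,\qquad e^2=2\sqrt{xy}\,\sigma_2,\qquad e^3=4\sqrt V\sigma_3 .
\]
The structure equations $de^a=-\omega_{ab}\wedge e^b$ are solved by
\begin{equation}\label{conn}
\begin{gathered}
\omega_{10}=pe^1,\qquad\omega_{20}=pe^2,\qquad\omega_{31}=qe^2,\qquad\omega_{32}=-qe^1,\\
\omega_{30}=\frac{V'}{2\sqrt V}\,e^3,\qquad\omega_{12}=\Big(\frac1{2\sqrt V}-q\Big)e^3,
\end{gathered}
\end{equation}
where $p=\frac12\sqrt V(x^{-1}+y^{-1})$ and $q=\frac12\sqrt V(x^{-1}-y^{-1})$. Writing $e^{ab}=e^a\wedge e^b$, the curvature forms $\Omega_{ab}=d\omega_{ab}+\omega_{ac}\wedge\omega_{cb}$ satisfy
\[
\Omega_{10}=\tfrac12Ke^{01}+Le^{23},\qquad\Omega_{20}=\tfrac12Ke^{02}+Le^{31},\qquad\Omega_{30}=-Ke^{03}-2Le^{12},
\]
where
\[
K=-\tfrac12V''=\tfrac14(x^{-3}+9y^{-3}),\qquad L=\tfrac18(9y^{-3}-x^{-3}).
\]
The curvature operator of an Einstein $4$-manifold commutes with the Hodge star, so these three forms determine $\Rm$. In particular $|\Rm|=O(r^{-3})$, and the sectional curvatures are
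\begin{equation}\label{sec}
K_{03}=K_{12}=K,\qquad K_{01}=K_{02}=K_{13}=K_{23}=-\tfrac12K.
\end{equation}

\begin{lemma}\label{bg}
Every $\nabla^j\Rm$ is bounded, and the injectivity radius of $g_0$ is positive.
\end{lemma}

\begin{proof}
On $\{r\geq1\}$ the coefficients of the connection and of the curvature are functions of $r$ with bounded derivatives of all orders. This gives the first claim.

On the same set, $(r,\pi)$ is a Riemannian submersion onto the metric $V^{-1}dr^2+xy\,g_{S^2}$, which is uniformly equivalent to the Euclidean metric $dx^2+x^2g_{S^2}$. Its fibres are circles of length $8\pi\sqrt V\in[1,8\pi]$. A ball of radius $4\pi+1$ with distant centre therefore contains the preimage of a unit ball of the base, so balls of this radius have volume uniformly bounded below. On a complete manifold of bounded curvature, such a bound implies that the injectivity radius is positive \cite{CGT}.
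\end{proof}

Write $H^m=W^{m,2}(M,g_0)$ and $H^\infty=\bigcap_mH^m$. Since $g_0$ is complete, compactly supported tensors are dense in $H^1$, which justifies the integrations by parts below. By Lemma \ref{bg}, $M$ has a uniformly locally finite cover by normal coordinate balls of fixed radius in which $g_0$ is uniformly controlled to all orders. Summing the Euclidean estimates over this cover gives three standard facts (see \cite[Appendix 1]{Shubin}).
\begin{enumerate}
\item[(S1)] $\|u\|_{C^\ell}\leq C(\ell)\|u\|_{H^{\ell+3}}$.
\item[(S2)] $\|u\otimes v\|_{H^m}\leq C(m)\|u\|_{H^m}\|v\|_{H^m}$ for $m\geq3$.
\item[(S3)] If $\mu\in\mathbb R$, $u\in H^1$ and $(\mu-\DL)u\in H^m$, then $u\in H^{m+2}$ and
\[
\|u\|_{H^{m+2}}\leq C(m,\mu)\big(\|(\mu-\DL)u\|_{H^m}+\|u\|_{L^2}\big).
\]
\end{enumerate}

\section{Linear instability of Taub-Bolt}\label{linear}

\subsection{Ricci-de Turck flow}
With background metric $g_0$, the Ricci-de Turck flow is
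\begin{equation}\label{RdT}
\partial_tg=-2\Ric(g)+\mathcal L_Wg,\qquad W^c=g^{ab}\big(\Gamma^c_{ab}(g)-\Gamma^c_{ab}(g_0)\big).
\end{equation}
By \cite[Lemma 2.1]{Shi}, in a $g_0$-orthonormal frame its right-hand side equals
\begin{equation}\label{shi}
g^{ab}\nabla_a\nabla_bg_{ij}-g^{ab}g_{ic}R_{jacb}-g^{ab}g_{jc}R_{iacb}+(g^{-1}*g^{-1}*\nabla g*\nabla g)_{ij}.
\end{equation}
Here $R$ is the curvature of $g_0$, and the last term is a fixed linear combination of contractions. Since $g^{-1}=g_0^{-1}-u+O(|u|^2)$ for $g=g_0+u$, and $g_0$ is Ricci flat, the linearisation of \eqref{shi} at $g_0$ is $\DL u$. The linearisation of $W$ is $\beta(u):=\dv u-\frac12d\tr u$, where $(\dv u)_j=\nabla_iu_{ij}$ and we identify vectors with $1$-forms. Hence the linearisation of the Ricci tensor at $g_0$ is given by
\begin{equation}\label{linric}
-2\,D\!\Ric(u)=\DL u-\mathcal L_{\beta(u)}g_0 .
\end{equation}

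\subsection{A tensor of negative energy}
Let
\[
\kappa=g_0-2xy\,\pi^*g_{S^2}=(e^0)^2-(e^1)^2-(e^2)^2+(e^3)^2 .
\]
The first expression shows that $\kappa$ is smooth on all of $M$.

\begin{proposition}\label{test}
Let $\varphi=y/x^3$. Then $\varphi\kappa\in H^1$ and $\fa(\varphi\kappa)<0$.
\end{proposition}

\begin{proof}
Let $\kappa_a=\pm1$ be the diagonal entries of $\kappa$. Then $(\nabla\kappa)_{ab}=(\kappa_b-\kappa_a)\omega_{ab}$, so \eqref{conn} and \eqref{sec} give
\begin{align*}
|\nabla\kappa|^2&=16(p^2+q^2)=8V(x^{-2}+y^{-2}),\\
2\langle\mathring R\kappa,\kappa\rangle&=4\sum_{a<b}K_{ab}\kappa_a\kappa_b=16K=4(x^{-3}+9y^{-3}).
\end{align*}
As $|\kappa|^2=4$ is constant, $|\nabla(\varphi\kappa)|^2=4V\varphi'^2+\varphi^2|\nabla\kappa|^2$. Thus $\varphi\kappa$ and its gradient are $O(r^{-2})$, so $\varphi\kappa\in H^1$. Using $\operatorname{Vol}(S^3)=2\pi^2$,
\[
\frac{\fa(\varphi\kappa)}{128\pi^2}=\int_1^\infty\Big[V\varphi'^2+\Big(\frac{2V}{x^2}+\frac{2V}{y^2}-\frac1{x^3}-\frac9{y^3}\Big)\varphi^2\Big]xy\,dx .
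\]
We have $y=x+2$, $Vxy=(x-1)(x+\frac12)$ and $\varphi'=-(2x+6)/x^4$. So the integrand is $x^{-8}$ times
\[
(x-1)(x+\tfrac12)\big((2x+6)^2+2y^2+2x^2\big)-y^3-9x^3=8x^4+18x^3+18x^2-50x-30,
\]
and the integral is
\[
\frac83+\frac{18}4+\frac{18}5-\frac{50}6-\frac{30}7=-\frac{389}{210}.\qedhere
\]
\end{proof}

\subsection{The top eigenvalue}

\begin{proof}[Proof of Theorem \ref{eigen}]
Define $-\lambda$ to be the infimum of $\fa(u)$ over all symmetric $2$-tensors $u\in H^1$ with $\|u\|_{L^2}=1$. It is finite because $\Rm$ is bounded, and $\lambda>0$ by Proposition \ref{test}. Inequality \eqref{top} holds by definition.

A minimising sequence $u_n$ is bounded in $H^1$. By Rellich's theorem we may assume that it converges to some $h$, weakly in $H^1$ and strongly in $L^2$ on compact sets. Since $|\Rm|\to0$ at infinity, $\int\langle\mathring Ru_n,u_n\rangle\to\int\langle\mathring Rh,h\rangle$. Weak lower semicontinuity then gives $\fa(h)\leq-\lambda$ and $\|h\|_{L^2}\leq1$. Comparing with \eqref{top}, we find that $\|h\|_{L^2}=1$ and that $h$ is a minimiser. Hence $\DL h=\lambda h$ weakly, and $h\in H^\infty$ by (S3).

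The gauge conditions now hold automatically, by a well-known argument. Linearising the contracted Bianchi identity at $g_0$ gives $\beta(D\!\Ric(h))=0$. Commuting derivatives gives $\beta(\mathcal L_Xg_0)=\Delta X$ for every vector field $X$. Applying $\beta$ to \eqref{linric}, we obtain $\Delta\beta(h)=\beta(\DL h)=\lambda\beta(h)$. Also $\tr\mathring Rh=0$, so $\Delta\tr h=\lambda\tr h$. But if $f\in H^\infty$ satisfies $\Delta f=\lambda f$, then $\lambda\|f\|_{L^2}^2=-\|\nabla f\|_{L^2}^2$ and $f=0$. Therefore $\beta(h)=0$ and $\tr h=0$, and so $\dv h=0$.
\end{proof}

\section{Constructing the ancient solution}\label{construct}

Fix $\lambda$ and $h$ as in Theorem \ref{eigen}. We need one linear and one multilinear estimate. After that we sum the series \eqref{series} and remove the de Turck term.

\subsection{The two estimates}

\begin{lemma}\label{res}
For every $\mu\geq2\lambda$ and every symmetric $2$-tensor $f\in H^\infty$ there is a unique $u\in H^\infty$ with $(\mu-\DL)u=f$. For even $m$,
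\[
\|u\|_{H^{m+2}}\leq C(m)\|f\|_{H^m},
\]
where $C(m)$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
The form $\fa(u)+\mu\|u\|_{L^2}^2$ is bounded below both by $\lambda\|u\|_{L^2}^2$ and by $\|\nabla u\|_{L^2}^2-C\|u\|_{L^2}^2$, so it is coercive on $H^1$. The Lax--Milgram theorem and (S3) give existence and uniqueness.

Put $A=2\lambda-\DL$. For $v\in H^\infty$, \eqref{top} gives $\langle Av,v\rangle_{L^2}\geq\lambda\|v\|_{L^2}^2$, and hence $\lambda\|v\|_{L^2}\leq\|Av\|_{L^2}$. By (S3), the norms $\|v\|_{H^{m+2}}$ and $\|Av\|_{H^m}$ are therefore equivalent on $H^\infty$. By induction, so are $\|v\|_{H^{2j}}$ and $\|A^jv\|_{L^2}$. Now let $m=2j$, $c=\mu-2\lambda\geq0$ and $v=A^ju$. Then $A^jf=Av+cv$, so
\[
\|A^jf\|_{L^2}^2=\|Av\|_{L^2}^2+2c\langle Av,v\rangle_{L^2}+c^2\|v\|_{L^2}^2\geq\|A^{j+1}u\|_{L^2}^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{nonlin}
There are $n$-linear differential operators $Q_n$, $n\geq2$, taking symmetric $2$-tensors to symmetric $2$-tensors, such that for $g=g_0+u$ with $|u|\leq\frac12$ equation \eqref{RdT} reads
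\begin{equation}\label{ueq}
\partial_tu-\DL u=\sum_{n\geq2}Q_n(u,\dots,u),
\end{equation}
and such that for $m\geq3$
\[
\|Q_n(u_1,\dots,u_n)\|_{H^m}\leq C(m)^n\,\|u_1\|_{H^{m+2}}\cdots\|u_n\|_{H^{m+2}}.
\]
\end{lemma}

\begin{proof}
Regard $u$ as a matrix, substitute $g^{-1}=\sum_{i\geq0}(-u)^i$ into \eqref{shi}, and sort the terms by their degree in $u$. The part of degree $0$ vanishes and the part of degree $1$ is $\DL u$. The part of degree $n\geq2$ is a sum of $O(n)$ terms with bounded coefficients, each a contraction of one of the forms
\[
u^{n-1}*\nabla^2u,\qquad \Rm*u^{i}*u^{n-i},\qquad u^i*u^{n-2-i}*\nabla u*\nabla u,
\]
where the powers are matrix powers. Define $Q_n$ by replacing the $n$ copies of $u$ in each term by $u_1,\dots,u_n$ and taking the symmetric part of the resulting $2$-tensor. No factor is differentiated more than twice, and multiplication by $\Rm$ is bounded on $H^m$ by Lemma \ref{bg}. Applying (S2) one factor at a time gives the estimate.
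\end{proof}

\subsection{$H^m$ bounds for the series}
Set $h_1=h$. For $k\geq2$, use Lemma \ref{res} to define $h_k\in H^\infty$ by
\begin{equation}\label{rec}
(k\lambda-\DL)h_k=\sum_{n=2}^k\ \sum_{\substack{k_1+\dots+k_n=k\\ k_1,\dots,k_n\geq1}}Q_n(h_{k_1},\dots,h_{k_n}).
\end{equation}
The right-hand side involves only $h_1,\dots,h_{k-1}$.

\begin{proposition}\label{conv}
For every even $m\geq4$ there is $T_m\in\mathbb R$ such that, for $t<T_m$, the series
\[
u(t)=\sum_{k\geq1}e^{k\lambda t}h_k
\]
converges in $H^{m+2}$ to a solution of \eqref{ueq}. This solution is smooth in $t$ with values in $H^{m+2}$, and satisfies $|u|\leq\frac12$ and
\begin{equation}\label{asym}
\|u(t)-e^{\lambda t}h\|_{H^{m+2}}\leq C(m)e^{2\lambda t}.
\end{equation}
\end{proposition}

\begin{proof}
Put $a_k=\|h_k\|_{H^{m+2}}$. By Lemmas \ref{res} and \ref{nonlin} there is $C=C(m)\geq1$ with
\[
a_k\leq\sum_{n=2}^kC^n\sum_{k_1+\dots+k_n=k}a_{k_1}\cdots a_{k_n}\qquad(k\geq2).
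\]
Let $z=1/(8C^2a_1)$ and $S_N=\sum_{k=1}^Na_kz^k$. We claim that $S_N\leq2a_1z$ for all $N$. This is true for $N=1$. If it is true for $N$, then $CS_N\leq\frac14$, and
\[
S_{N+1}\leq a_1z+\sum_{n\geq2}(CS_N)^n\leq a_1z+2C^2(2a_1z)^2=2a_1z .
\]
Thus $\sum_ka_kz^k\leq2a_1z$.

For $e^{\lambda t}<z$, it follows that $u$ is a convergent power series in $e^{\lambda t}$ with values in $H^{m+2}$, which may be differentiated term by term. Moreover
\[
\sum_{k\geq2}a_ke^{k\lambda t}\leq(e^{\lambda t}/z)^2\cdot2a_1z,
\]
which is \eqref{asym}. By (S1) we can choose $T_m$, with $e^{\lambda T_m}\leq z$, so that $|u|\leq\frac12$ for $t<T_m$.

Finally, expand $\sum_nQ_n(u,\dots,u)$ by multilinearity. The resulting series converges absolutely in $H^m$, again by Lemma \ref{nonlin} and the bound $CS_N\leq\frac14$. We may therefore group its terms by powers of $e^{\lambda t}$. The coefficients of $e^{k\lambda t}$ on the two sides of \eqref{ueq} agree for $k=1$ because $\DL h=\lambda h$, and for $k\geq2$ by \eqref{rec}.
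\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $g(t)=g_0+u(t)$ for $t<T_4$. By Proposition \ref{conv} and (S1), $g(t)$ solves \eqref{RdT}, satisfies $\frac12g_0\leq g(t)\leq\frac32g_0$, is bounded in $C^3$, and is smooth in $t$ with values in $C^3$. So the metrics $g(t)$ are complete with uniformly bounded curvature. The tensors $h_k$ do not depend on $m$, so \eqref{asym} applies to this one solution for every even $m\geq4$. Hence, for every $\ell$,
\begin{equation}\label{Cl}
\|g(t)-g_0-e^{\lambda t}h\|_{C^\ell}=O(e^{2\lambda t})\qquad\text{as }t\to-\infty .
\end{equation}

\emph{Smoothness.} By \eqref{shi}, in local coordinates each component of $g$ solves a scalar parabolic equation
\[
\partial_tg_{ij}-g^{ab}\partial_a\partial_bg_{ij}=F_{ij}(\,\cdot\,,g,\partial g)
\]
with $F_{ij}$ smooth. We use interior Schauder regularity \cite[Chapter 3, \S5]{Friedman}: if the coefficients and right-hand side of a linear parabolic equation have locally H\"older continuous space derivatives up to order $j$, then a classical solution has such derivatives up to order $j+2$. So if $g$ has them up to order $j+1$, it has them up to order $j+2$. By induction it has them of all orders, and the equation supplies the time derivatives. Thus $g$ is smooth on $M\times(-\infty,T_4)$.

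\emph{Non-triviality.} Since $\beta(h)=0$, equation \eqref{linric} gives $D\!\Ric(h)=-\frac\lambda2h$. By \eqref{Cl} with $\ell=2$,
\[
\Ric(g(t))=-\frac\lambda2e^{\lambda t}h+O(e^{2\lambda t})
\]
uniformly on $M$. As $h\neq0$, there is $T<T_4$ such that $g(t)$ is not Ricci flat for any $t\leq T$.

\emph{Return to the Ricci flow.} The vector field $W$ of \eqref{RdT} is smooth and bounded on $M\times(-\infty,T]$, and $g_0$ is complete. So $\partial_t\phi_t=-W(t)\circ\phi_t$, $\phi_T=\mathrm{id}$, defines diffeomorphisms $\phi_t$ of $M$ for all $t\leq T$. The metrics $\hat g(t)=\phi_t^*g(t)$ satisfy
\[
\partial_t\hat g=\phi_t^*(\partial_tg-\mathcal L_Wg)=-2\Ric(\hat g).
\]
Being isometric to $g(t)$, they are complete, have uniformly bounded curvature, and are not Ricci flat. This proves (ii). With $\psi_t=\phi_t^{-1}$ we have $\psi_t^*\hat g(t)=g(t)$, and (i) follows from \eqref{Cl}. \qed

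\begin{remark}
The explicit form of $\gB$ is used only in Section \ref{TB} and Proposition \ref{test}. The rest of the argument applies to any complete, linearly unstable, Ricci flat manifold which satisfies the conclusion of Lemma \ref{bg} and whose curvature tends to zero at infinity. In dimension $d$, one replaces the number $3$ in (S1) and (S2) by an integer greater than $d/2$ and starts from a correspondingly larger $m$.
\end{remark}

\end{document}
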